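\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\TTang}{\operatorname{Tang}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
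\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Index theorems without a projective connection]{Index theorems for holomorphic foliations and curves without a projective connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S65, 37F75, 32A27, 14H60}
\keywords{Holomorphic foliations, index theorems, Camacho--Sad index,
neighborhoods of curves, projective connections}

\begin{abstract}
For a compact smooth curve $C$ in a surface with a holomorphic projective
connection, Camacho and Rosas defined an index of a foliation $\FF$ relative
to a reference foliation $\GG$. It extends the Camacho--Sad index, and its sum
over $C$ is $T\GG\cdot C$. We remove the projective connection and the
smoothness of the curve. Such an index exists for every compact connected
reduced curve in every complex surface, with one class of exceptions: the
smooth curves, of genus $g$, whose normal sequence splits and which either are
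not linearizable to second order or satisfy $C\cdot C=2-2g\neq0$.

This list is exact for indices which, like those of Camacho--Sad and
Camacho--Rosas, are residues of local expressions in the reference and in the
first jet of $\FF$ along the curve. For curves of negative self-intersection
it remains exact when jets of any finite order are allowed. We also prove the
index formula for curves in manifolds of any dimension, under any one of three
hypotheses: a projective connection, a singular point, or a positivity
condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a compact holomorphic curve in a complex surface $M$. Let $\FF$ and
$\GG$ be singular holomorphic foliations near $C$ such that, at a generic point
of $C$, the foliation $\GG$ is transversal both to $C$ and to $\FF$. When $C$ is
smooth and $M$ has a holomorphic projective connection, Camacho and Rosas
\cite[Theorem~A]{CR} construct indices, concentrated at the points where one of
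these transversalities fails, such that
\[
\sum_{p\in C}\Ind(\FF,\GG,C,p)\;=\;T\GG\cdot C .
\]
For an $\FF$-invariant curve this is equivalent to the Camacho--Sad formula
\cite{CS}.

In this paper we drop both assumptions and ask for which pairs $(M,C)$ such an
index exists. Some condition must remain. If $C$ has genus $g$ and is embedded
as the diagonal of $C\times C$, and $\FF,\GG$ are the two fibrations, then there
are no tangencies at all, although $T\GG\cdot C=2-2g$. We show that the right
condition concerns only the second infinitesimal neighborhood of $C$, and that
it holds whenever the normal sequence of $C$ does \emph{not} split.

Before \cite{CR}, index theorems along non-invariant curves were obtained by
Camacho \cite{Ca}, Camacho, Movasati and Sad \cite{CMS}, Camacho and Lehmann
\cite{CL}, and Abate, Bracci and Tovena \cite{ABT1}. They compare $\FF$ with one
fixed transverse structure, whose existence along a compact smooth curve forces
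the normal sequence to split. The idea of allowing an arbitrary reference, and
of normalizing it to second order, is due to \cite{CR}. We follow that paper in
passing from a normalization to an index formula. What is new here is the
construction of normalizations without any ambient structure, and the proof of
the converse. For invariant curves which are singular, or lie in higher
dimension, our index reduces to those of Suwa \cite{Su} and of Lehmann and Suwa
\cite{LS}, corrected by a tangency order.

\subsection{The setting}
Throughout, $C$ is a compact connected reduced curve in a complex manifold $M$
of dimension $n\ge2$, and foliations have dimension one. A \emph{reference} is
a morphism $\psi\colon L\to TM|_C$, where $L$ is a vector bundle of rank $n-1$
on $C$. On a surface, a foliation $\GG$ gives the reference $T\GG|_C\to TM|_C$,
with $\deg L=T\GG\cdot C$.

A point $p\in C$ is \emph{regular} for a pair $(\FF,\psi)$ if $C$ is smooth at
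$p$, the foliation $\FF$ is defined and nonsingular near $p$, and $\psi(L_p)$ is
complementary both to $T_pC$ and to $T_p\FF$. The pair is \emph{admissible} if
all but finitely many points of $C$ are regular. As in \cite{CR}, the foliation
need not be defined at the remaining points.

An \emph{index} assigns a number $\Ind(\FF,\psi,C,p)\in\CC$ to each germ at $p$
of a pair which is regular on a punctured neighborhood of $p$ in $C$. We are
interested in three properties.
\begin{enumerate}
\item[(I1)] The index vanishes at regular points.
\item[(I2)] For every admissible pair,
$\sum_{p\in C}\Ind(\FF,\psi,C,p)=\deg L$.
\item[(I3)] If the germ of $C$ at $p$ is $\FF$-invariant, then
\[
\Ind(\FF,\psi,C,p)=\CS(\FF,C,p)-\TTang(\psi,C,p).
\]
\end{enumerate}
Here $\CS$ is the Camacho--Sad index and $\TTang$ is the order of tangency;
both are recalled in Section~\ref{subsec:invariant}.

A smooth curve $C$ \emph{splits} if its normal sequence
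$0\to TC\to TM|_C\to N\to0$ splits. In a surface, it is
\emph{$2$-linearizable} if it is covered by charts $(x,y)$, with $C=\{y=0\}$,
whose transitions have the form
\[
\hat x=f(x)+O(y^3),\qquad \hat y=\ell(x)\,y+O(y^3);
\]
see \cite{ABT2}. Such a curve splits.

\begin{definition}
A curve $C$ in a surface is \emph{obstructed} if it is smooth, it splits, and
either it is not $2$-linearizable or $C\cdot C=2-2g\ne0$, where $g$ is its genus.
\end{definition}

\subsection{The main theorem}
On a smooth curve in a surface, we call an index \emph{local of order $k$} if,
in each chart, it is the residue of a holomorphic differential expression in
the reference and in the $k$-jet of $\FF$ along $C$
(Definition~\ref{def:local}). The expression may be nonlinear, may contain any
finite number of derivatives in the direction of $C$, and need not be invariant
under changes of chart. The index of \cite{CR} is local of order one.

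\begin{thmA}
Let $C$ be a compact connected reduced curve in a complex surface. If $C$ is
not obstructed, then there is an index satisfying \textup{(I1)}, \textup{(I2)}
and \textup{(I3)}. If moreover $C$ is smooth, this index is local of order one.
\end{thmA}

The index depends on an \emph{extension rule} (Section~\ref{sec:extension}),
which is chosen once for the curve and then serves for all foliations and all
references. A projective connection determines a rule on every curve, and for
that rule we recover the index of \cite{CR}. In general we do not claim that a
canonical rule exists.

\begin{corollary}\label{cor:cases}
An index satisfying \textup{(I1)--(I3)} exists for
\begin{enumerate}
\item[(i)] every singular curve in a surface;
\item[(ii)] every smooth curve in a surface with $C\cdot C<2-2g$;
\item[(iii)] every reduced curve in $|dH|$, where $H$ is an ample divisor on a
smooth projective surface $M$ and $d\ge d_0(M,H)$.
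\end{enumerate}
\end{corollary}

The diagonal shows that the bound in (ii) is sharp for $g\neq1$. By comparison,
a projective connection near a smooth curve forces $C\cdot C\ge4-4g$ or
$C\cdot C=1-g$ \cite[Proposition~2.2 and Remark~7.5]{CR}. This excludes, for
example, all rational curves of negative self-intersection, and these are
covered by (ii). In (iii), a projective connection near $C$ would extend to $M$
by Hartogs' theorem, and would force $c_1^2(M)=3c_2(M)$ \cite{KO}.

\subsection{The converse}

\begin{thmB}
Let $C$ be an obstructed curve in a complex surface $M$.
\begin{enumerate}
\item[(a)] No local index of order one satisfies \textup{(I3)}. If
$C\cdot C\ne0$, none satisfies \textup{(I2)}.
\item[(b)] If $C\cdot C<0$, no local index of any order satisfies either
\textup{(I2)} or \textup{(I3)}.
\item[(c)] If $C\cdot C\ge3$, there is a surface $M'\supset C$, with the same
second infinitesimal neighborhood of $C$, on which no index at all satisfies
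both \textup{(I1)} and \textup{(I2)}.
\end{enumerate}
\end{thmB}

Thus \emph{the theorem of Camacho and Rosas holds on a smooth curve, with a
local index of order one extending the Camacho--Sad index, if and only if the
curve is not obstructed.} In particular, no curve in a surface with a
projective connection is obstructed. The condition $C\cdot C\neq0$ in (a) is
needed, since $-\TTang$ satisfies (I2) when $C\cdot C=0$. We do not decide which
obstructed curves with $C\cdot C\ge0$ admit a local index of higher order with
these properties.

\subsection{Higher dimensions}
In arbitrary dimension we obtain sufficient conditions.

\begin{thmC}
Let $C$ be a compact connected reduced curve in a complex manifold $M$ of any
dimension $n\geq2$. Assume one of the following:
\begin{enumerate}
\item[(i)] a neighborhood of $C$ has a holomorphic projective connection;
\item[(ii)] $C$ is singular;
\item[(iii)] $C$ is smooth, and there is a subbundle $T'$ with
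$TC\subset T'\subset TM|_C$ such that $T'\otimes T^*C$ is ample.
\end{enumerate}
Then there is an index which satisfies \textup{(I1)} and \textup{(I2)}, and
satisfies \textup{(I3)} wherever $C$ is a local complete intersection. In case
\textup{(i)} it is canonically determined by the projective connection.
\end{thmC}

By adjunction, (iii) holds with $T'=TM|_C$ for all smooth complete intersection
curves of sufficiently large degrees in a polarized projective manifold.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} records how the relevant objects change with the
coordinates. Extension rules are constructed in Section~\ref{sec:extension},
and the index of a rule is defined in Section~\ref{sec:index}. Theorems~A
and~C are proved in Section~\ref{sec:main}. Section~\ref{sec:local} studies
arbitrary local indices through their first variation, and
Section~\ref{sec:obstructed} uses this to prove Theorem~B.

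\section{Preliminaries}\label{sec:prelim}

We write $K=T^*C$ and often omit the tensor sign between line bundles. For a
smooth curve in a surface we put
\[
E:=K\otimes N,\qquad \deg E=C\cdot C+2g-2 .
\]

\subsection{Adapted coordinates}
Let $U$ be an open subset of the smooth part of $C$. A \emph{complement} over
$U$ is a holomorphic subbundle $V\subset TM|_U$ with $TM|_U=TU\oplus V$. Local
coordinates $(s,t)\in\CC\times\CC^{n-1}$ are \emph{adapted} to $V$ if
$C=\{t=0\}$ and $V=\ker ds$ along $C$. Two systems adapted to the same $V$ are
related by
\begin{equation}\label{eq:change}
\hat s=f\bigl(s+\beta(t,t)\bigr)+O(t^3),\qquad
\hat t=\ell(s)\bigl(t+\alpha(t,t)\bigr)+O(t^3),
\end{equation}
where $\ell$ is an invertible matrix and $\alpha,\beta$ are symmetric bilinear
maps depending on $s$. We call $(\alpha,\beta)$ the \emph{difference} of the two
systems, and say that they are \emph{equivalent} if it vanishes.

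Regard $\alpha$ as a section of $S^2N^*\otimes N$ and $\beta$ as a section of
$S^2N^*\otimes TC$. Then differences add under composition, and every pair
$(\alpha,\beta)$ occurs locally. Consequently, if the cocycle of differences of
a family of adapted systems is a coboundary, the systems can be corrected so as
to become equivalent on overlaps. On a surface, $\alpha$ is a section of
$KE^{-1}$ and $\beta$ is a section of $KE^{-2}$.

The next lemma is standard; see \cite{ABT2}.

\begin{lemma}\label{lem:classes}
Let $C$ be a smooth curve in a surface, with a complement $V_0$ over all of $C$.
Let $[\alpha^0]\in H^1(KE^{-1})$ and $[\beta^0]\in H^1(KE^{-2})$ be the classes
of the differences of an atlas adapted to $V_0$. If both vanish, then $C$ is
$2$-linearizable. In particular, an obstructed curve has $\deg E\ge0$.
\end{lemma}

\begin{proof}
The first assertion is the preceding remark. If $\deg E<0$, the two groups
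vanish, being dual to $H^0(E)$ and $H^0(E^2)$.
\end{proof}

The leaves of a nonsingular foliation transversal to $V$ satisfy an equation
\begin{equation}\label{eq:slope}
\frac{dt}{ds}=m(s)+u(s)\,t+O(t^2),
\end{equation}
where $m$ is a vector and $u$ is a square matrix.

\begin{lemma}\label{lem:slope}
For equivalent systems,
$\tr\hat u\,d\hat s=\tr u\,ds+d\log\det\ell$ on $C$. If $n=2$, then for any two
systems adapted to $V$,
\begin{equation}\label{eq:mu}
\hat m\,d\hat s=\ell\,m\,ds,\qquad
\hat u\,d\hat s=u\,ds+d\log\ell+(2\alpha m-2\beta m^2)\,ds .
\end{equation}
In particular $m$ is a section of $E$.
\end{lemma}

\begin{proof}
Along a leaf, and modulo $t^2$, we have
\[
d\hat s=f'\bigl(1+2\beta(t,m)\bigr)ds,\qquad
d\hat t=\bigl(\ell't+\ell\,(m+ut+2\alpha(t,m))\bigr)ds .
\]
Substitute these in $d\hat t=(\hat m+\hat u\,\ell t)\,d\hat s$ and compare the
terms of degree zero and one in $t$. When $\alpha=\beta=0$ this gives
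$f'\hat u=\ell'\ell^{-1}+\ell u\ell^{-1}$. When $n=2$ it gives \eqref{eq:mu}.
\end{proof}

\subsection{Straight coordinates}
Let $n=2$ and fix a chart $(x,y)$ with $C=\{y=0\}$. Every complement $V$ is
spanned by a unique field $a(x)\partial_x+\partial_y$. The equations
\[
x=s+a(s)\,t,\qquad y=t
\]
define coordinates adapted to $V$, the \emph{straight coordinates} of $V$ in the
chart.

\begin{lemma}\label{lem:straight}
Let $\hat x=f+f_1y+f_2y^2+O(y^3)$, $\hat y=\ell y+\ell_2y^2+O(y^3)$ be another
chart, the coefficients being functions of $x$. Then $\hat a=(f'a+f_1)/\ell$,
and the difference of the two straight systems is given by
\begin{equation}\label{eq:ab}
\ell\alpha=\ell'a+\ell_2,\qquad
f'\beta=\tfrac12f''a^2+f_1'a+f_2-(f'a+f_1)\,\alpha .
\end{equation}
Thus $\alpha$ and $\beta$ are polynomials in $a$, of degrees at most one and two.
\end{lemma}

\begin{proof}
Modulo $t^3$ we have $\hat t=\hat y=\ell t+(\ell'a+\ell_2)t^2$ and
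\[
\hat x=f+(f'a+f_1)\,t+\bigl(\tfrac12f''a^2+f_1'a+f_2\bigr)t^2 .
\]
On the other hand,
$\hat x=\hat s+\hat a\hat t=f+f'\beta t^2+\hat a\ell\,(t+\alpha t^2)$.
\end{proof}

\subsection{Cohomological facts}\label{subsec:facts}
Let $C$ be smooth, let $c=(c_{ij})$ be a cocycle of holomorphic $1$-forms, and
let $p\in C$. Since $H^1(K(p))=0$, we can write $c_{ij}=\omega_i-\omega_j$, where
the $\omega_i$ are holomorphic except for at most a simple pole at $p$. Their
residue $\langle c\rangle$ defines the usual isomorphism $H^1(K)\cong\CC$, and
hence the pairing of Serre duality. For an atlas along a curve in a surface,
with the hat on the chart of index $i$,
\begin{equation}\label{eq:degrees}
\langle d\log\ell\rangle=C\cdot C,\qquad \langle d\log f'\rangle=2-2g .
\end{equation}

We use the following known results on a smooth compact curve $C$.
\begin{enumerate}
\item[(F1)] If $W$ is an ample bundle and $B$ is any vector bundle, then
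$H^1(S^kW\otimes B)=0$ for large $k$ \cite{Ha}.
\item[(F2)] In a non-split extension $0\to\OO\to W\to A\to0$ with $A$ ample, $W$
is ample \cite[Theorem~2.2]{Gi}.
\item[(F3)] If $A$ is a line bundle of degree at least $2g+1$, then $H^0(A^2)$ is
spanned by products, hence by squares, of sections of $A$ \cite{Mu}.
\item[(F4)] For $p\in C$, the curve $C\setminus\{p\}$ has a Stein neighborhood
in $M\setminus\{p\}$ \cite{Si}.
\end{enumerate}

\section{The extension lemma}\label{sec:extension}

\begin{definition}
An \emph{extension rule} assigns to every complement $V$, over every open subset
$U$ of the smooth part of $C$, a maximal atlas along $U$ of mutually equivalent
coordinate systems adapted to $V$. The assignment is required to commute with
restriction. The selected systems are called \emph{permitted}.

For a smooth curve in a surface, the rule is \emph{polynomial} if, in the charts
of some atlas, the difference between the straight and the permitted
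coordinates is given by polynomials in $a$ and $a'$, whose coefficients are
holomorphic functions of $x$ independent of $V$.
\end{definition}

One source of permitted coordinates is a \emph{connection along $C$}. By this we
mean symmetric Christoffel symbols, defined and holomorphic along an open subset
of $C$ only, and obeying the usual transformation law. Two of these differ by a
section of $B:=(S^2T^*M\otimes TM)|_C$.

\begin{lemma}\label{lem:connection}
Given a connection $\nabla$ along $C$ and a complement $V$, there exist local
coordinates adapted to $V$ with $\nabla_{\partial_{t_i}}\partial_{t_j}=0$ on $C$
for all $i,j$. Any two such systems are equivalent.
\end{lemma}

\begin{proof}
Under \eqref{eq:change} we have, on $C$,
\[
\nabla_{\partial_{t_i}}\partial_{t_j}
=2\beta_{ij}\,\partial_s+2\sum_k\alpha_{ij}^k\,\partial_{t_k}
+\sum_{k,l}\ell_i^k\ell_j^l\,\nabla_{\partial_{\hat t_k}}\partial_{\hat t_l}.
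\]
Starting from any adapted system $(s,t)$, exactly one value of $(\alpha,\beta)$
makes the last sum vanish.
\end{proof}

The connection in this lemma may itself depend on $V$. On a surface, if its
Christoffel symbols are polynomial in $a$ and $a'$, the same formula shows that
the resulting rule is polynomial.

\begin{lemma}[Extension lemma]\label{lem:extension}
An extension rule exists in each of the cases \textup{(i)}, \textup{(ii)},
\textup{(iii)} of Theorem~C, and also in the following two:
\begin{enumerate}
\item[(iv)] $n=2$, and $C$ is smooth and does not split;
\item[(v)] $n=2$, the curve $C$ is smooth and $2$-linearizable, and either
$\deg E\neq0$ or $g=1$.
\end{enumerate}
When $n=2$ and $C$ is smooth, the rule obtained is polynomial.
\end{lemma}

\begin{proof}
(i) A projective connection is given by local torsion-free connections $\nabla$,
determined up to the changes
$\nabla_XY\mapsto\nabla_XY+\varphi(X)Y+\varphi(Y)X$, with $\varphi$ a holomorphic
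$1$-form. Let $\gamma$ parametrize $C$ locally, and define a section $h$ of $V^*$
by
\[
\nabla_{\gamma'}Z\equiv h(Z)\,\gamma'\pmod V
\]
for sections $Z$ of $V$. A change of representative replaces $h$ by
$h+\varphi|_V$. So there are representatives with $h=0$, and any two of them
differ by a form with $\varphi|_V=0$. They therefore select the same coordinates
in Lemma~\ref{lem:connection}. This defines a canonical rule. On a surface,
$h(a\partial_x+\partial_y)$ is polynomial in $a,a'$ for a fixed representative,
and we may take $\varphi=-h(a\partial_x+\partial_y)\,dy$. Hence the rule is
polynomial.

(ii) Let $\nu\colon\tilde C\to C$ be the normalization. Since $C$ is connected
and singular, the divisor $D=\nu^{-1}(\Sing C)$ meets every component of
$\tilde C$. Hence $H^1(\tilde C,\nu^*B(kD))=0$ for large $k$. The flat
connections of an atlas can therefore be corrected, by tensors with poles on $D$
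only, to a single connection along the smooth part of $C$. Apply
Lemma~\ref{lem:connection}.

(iii) Put $W=T'\otimes K=\Hom(TC,T')$, and let $\iota\in H^0(W)$ be the
inclusion. A complement $V$ defines a linear form $\lambda_V\colon W\to\OO$,
namely composition with the projection onto $TC$ along $V$. Note that
$\lambda_V(\iota)=1$. Let $\nabla_i$ be local connections along $C$. By (F1), for
large $k$ there are local sections $b_i$ of $S^kW\otimes B$ with
\[
\iota^k\otimes(\nabla_i-\nabla_j)=b_i-b_j .
\]
Applying $\lambda_V^k$, we see that the connections $\nabla_i-\lambda_V^k(b_i)$
agree on overlaps. They define a connection along the domain of $V$, to which we
apply Lemma~\ref{lem:connection}. On a surface $\lambda_V$ is affine in $a$, so
the rule is polynomial.

(iv) If $\deg E>0$, then (F2), applied to
$0\to\OO\to TM|_C\otimes K\to E\to0$, reduces us to (iii). Assume $\deg E\le0$.

The lines in $T_pM$ transversal to $C$ form an affine line, with coordinate $a$.
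Let $P_k$ be the vector bundle on $C$ of polynomials of degree at most $k$ on
these affine lines. Then $P_k/P_{k-1}=E^k$, with $P_{-1}=0$. By
Lemma~\ref{lem:straight}, the differences of the straight coordinates of an atlas
form cocycles $\alpha$ and $\beta$ with values in $P_1\otimes KE^{-1}$ and
$P_2\otimes KE^{-2}$. It suffices to show that the natural map
\begin{equation}\label{eq:zero}
H^1(P_j\otimes KE^{-j})\longrightarrow H^1(P_{j+1}\otimes KE^{-j})
\end{equation}
is zero for $j=1,2$. Indeed, the straight coordinates can then be corrected by
polynomials in $a$, of degrees at most two and three, so as to become equivalent
on overlaps for every $V$.

By Serre duality, \eqref{eq:zero} is zero if every morphism
$\Lambda\colon P_{j+1}\to E^j$ vanishes on $P_j$. Suppose that $\Lambda$ does not,
and let $i\le j$ be the least integer with $\Lambda|_{P_i}\neq0$. Then $\Lambda$
induces a nonzero morphism $E^i\to E^j$. This morphism vanishes nowhere, because
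$\deg E^{j-i}\le0$. On each fiber and for each number $a_0$,
\[
\Lambda\bigl((a-a_0)^{i+1}\bigr)=\Lambda(a^{i+1})-(i+1)\,a_0\,\Lambda(a^i),
\qquad \Lambda(a^i)\ne0 .
\]
So there is exactly one point $a_0$ of the affine line for which the left side is
zero. This point is independent of the affine coordinate and varies
holomorphically. It defines a complement over all of $C$, a contradiction.

(v) Use an atlas with $f_1=f_2=\ell_2=0$. Then $a$ is a section of $E^{-1}$, and
\eqref{eq:ab} becomes
\begin{equation}\label{eq:ablinear}
\alpha=a\,d\log\ell,\qquad
\beta=a^2\bigl(\tfrac12\,d\log f'-d\log\ell\bigr).
\end{equation}
Let $d_i$ be the trivial connection on $E^{-1}$ in the $i$-th chart. Then
$d_i-d_j=d\log(f'/\ell)$, and $\langle d_i-d_j\rangle=-\deg E$. Let $c$ be either
of the two cocycles of $1$-forms in \eqref{eq:ablinear}. We can write
\[
c_{ij}=\kappa\,(d_i-d_j)+b_i-b_j
\]
with $\kappa\in\CC$ and holomorphic $1$-forms $b_i$. If $\deg E\ne0$, this holds
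because $H^1(K)$ has dimension one. If $\deg E=0$ and $g=1$, it holds with
$\kappa=0$, by \eqref{eq:degrees}. Setting $D_i=\kappa d_i+b_i$, we obtain
\[
a\,c_{ij}=D_ia-D_ja,\qquad a^2c_{ij}=a\,D_ia-a\,D_ja .
\]
Thus $\alpha$ and $\beta$ are coboundaries of polynomials in $a$ and $a'$, and we
correct the straight coordinates accordingly.
\end{proof}

\begin{remark}
The mechanism in (iii) is that the space of hyperplanes transversal to $C$ is an
affine variety. This consequence of ampleness is well known; see for instance
\cite{Br}, where (F2) is used in the same way for a different purpose.
\end{remark}

\section{The index}\label{sec:index}

\subsection{The definition}
Fix an extension rule. Let $Z=(Z_1,\dots,Z_{n-1})$ be a frame of a complement
$V$, and let $\FF$ be nonsingular and transversal to $V$. In permitted coordinates
for $V$, let $u$ be the matrix in \eqref{eq:slope}, and let $\theta=dt(Z)$, an
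invertible matrix. The \emph{index density} is the holomorphic $1$-form on $C$
\begin{equation}\label{eq:eta}
\eta_Z:=\tr u\;ds-d\log\det\theta .
\end{equation}

\begin{proposition}\label{prop:welldef}
The form $\eta_Z$ is independent of the permitted coordinates. For every
invertible holomorphic matrix $A$,
\begin{equation}\label{eq:rescale}
\eta_{ZA}=\eta_Z-d\log\det A .
\end{equation}
\end{proposition}

\begin{proof}
Under a change of permitted coordinates we have $\hat\theta=\ell\theta$, and
$\tr u\,ds$ increases by $d\log\det\ell$ by Lemma~\ref{lem:slope}. The two changes
cancel. Replacing $Z$ by $ZA$ leaves $V$ unchanged and replaces $\theta$ by
$\theta A$.
\end{proof}

\begin{definition}\label{def:index}
Let $(\FF,\psi)$ be regular on a punctured neighborhood of $p$ in $C$. Let $e$ be
a frame of $L$ at $p$, and put $Z=\psi(e)$. With $\nu\colon\tilde C\to C$ the
normalization, set
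\[
\Ind(\FF,\psi,C,p):=\sum_{q\in\nu^{-1}(p)}\Res_q\nu^*\eta_Z .
\]
\end{definition}

By \eqref{eq:rescale} this number does not depend on $e$. It clearly satisfies
(I1).

\subsection{The expression in a chart}
Let $C$ be smooth in a surface. In a chart write
$Z=\theta\,(a\partial_x+\partial_y)$, and compute $m,u$ in the straight
coordinates. Let $(\alpha,\beta)$ be the difference from the straight to the
permitted coordinates. Then \eqref{eq:mu} gives
\begin{equation}\label{eq:chart}
\eta_Z=\Bigl(u+2\alpha m-2\beta m^2-\frac{\theta'}{\theta}\Bigr)dx .
\end{equation}
In particular, the index does not depend on the rule at a point where $\psi$ is
transversal to $C$ and $m$ extends holomorphically.

\begin{remark}
For the rule of a projective connection on a surface, this is the index of
\cite{CR}. Indeed, with a representative for which $h=0$, the field $\partial_t$
of a permitted system is a permitted extension in the sense of
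\cite[Definition~3.1]{CR}. So both densities equal $u\,ds$ for $Z=\partial_t|_C$,
and both obey \eqref{eq:rescale}.
\end{remark}

\begin{remark}
Let $C$ be a $2$-linearizable rational curve with $C\cdot C=d\ne2$, and take
charts with $\hat x=1/x$ and $\hat y=x^{-d}y$ modulo $y^3$. The proof of
Lemma~\ref{lem:extension}(v) gives, in both charts,
\[
\eta_Z=\Bigl(u+\frac{2d}{d-2}\,a'm+\frac{2(d-1)}{d-2}\,aa'm^2
-\frac{\theta'}{\theta}\Bigr)dx .
\]
For $d=1$ this is the density of \cite{CR} along a line in the projective plane.
For $d=-1$ it applies to the exceptional curve of a blow-up. The excluded value
$d=2$ is that of the diagonal.
\end{remark}

\section{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $C\subset M$ be endowed with an extension rule. For every admissible pair
$(\FF,\psi)$,
\[
\sum_{p\in C}\Ind(\FF,\psi,C,p)=\deg L .
\]
\end{theorem}

\begin{proof}
We argue as in \cite[Theorem~5.1]{CR}. Choose a meromorphic frame $\zeta$ of
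$\nu^*L$ on $\tilde C$. The form $\chi=\eta_{\psi(\zeta)}$ is defined and
holomorphic on $\tilde C$ outside a finite set. Near $q\in\tilde C$ write
$\zeta=(\nu^*e)A$, where $e$ is a holomorphic frame of $L$. By \eqref{eq:rescale},
\[
\Res_q\chi=\Res_q\nu^*\eta_{\psi(e)}-\ord_q\det A .
\]
The residues of $\chi$ add up to zero. The orders of $\det A$ add up to
$\deg\nu^*L=\deg L$.
\end{proof}

\subsection{The invariant case}\label{subsec:invariant}
Suppose that the ideal of $C$ at $p$ is generated by
$\rho=(\rho_1,\dots,\rho_{n-1})$, as is always the case on a surface. The order of
tangency $\TTang(\psi,C,p)$ is the order of $\det d\rho(Z)$, summed over the
branches of $C$ at $p$.

If $C$ is $\FF$-invariant and $X$ generates $\FF$ near a regular point, then
$X\rho=\kappa\rho$ for a matrix $\kappa$ whose restriction to $C$ is unique. The
equation $\vartheta_\rho(X)=\tr\kappa$ defines a $1$-form $\vartheta_\rho$ on a
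punctured neighborhood of $p$ in $C$. Its residue, summed over the branches, is
$\CS(\FF,C,p)$ \cite{CS,Su,LS}.

\begin{proposition}\label{prop:invariant}
In this situation the index of any extension rule satisfies \textup{(I3)}.
\end{proposition}

\begin{proof}
Take permitted coordinates near a regular point, and write $\rho=At$ with $A$
invertible. Since $m=0$, the generator $X=\partial_s+(ut+O(t^2))\partial_t$ gives
$\kappa=(XA)A^{-1}+AuA^{-1}$ on $C$. Hence
$\vartheta_\rho=\tr u\,ds+d\log\det A$. Also $d\rho(Z)=A\theta$. Therefore
\[
\eta_Z=\vartheta_\rho-d\log\det d\rho(Z),
\]
and it remains to take residues.
\end{proof}

\begin{proof}[Proof of Theorems A and C]
A curve in a surface which is not obstructed falls under case (ii), (iv) or (v)
of Lemma~\ref{lem:extension}. The hypotheses of Theorem~C are cases (i)--(iii).
So a rule exists, and Theorem~\ref{thm:main} and
Proposition~\ref{prop:invariant} apply to its index. For a smooth curve in a
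surface the rule is polynomial. Then \eqref{eq:chart} shows that the index is
local of order one, in the sense of Definition~\ref{def:local} below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
A singular curve is not obstructed. Neither is a smooth curve with $\deg E<0$, by
Lemma~\ref{lem:classes}. A curve in $|dH|$ is connected. If it is smooth, then
$TM|_C\otimes K$ is the restriction of $TM\otimes K_M(dH)$, which is ample for
large $d$, and Theorem~C applies.
\end{proof}

\section{Local indices}\label{sec:local}

From now on $C$ is a smooth curve in a surface.

\subsection{The definition}
Let $Z$ be a field along $C$ transversal to $C$, and let $\FF$ be nonsingular and
transversal to $Z$. In a chart write $Z=\theta\,(a\partial_x+\partial_y)$. In the
straight coordinates write the equation of $\FF$ as
\[
\frac{dt}{ds}=\sum_{j\ge0}u_j(s)\,t^j,\qquad u_0=m,\quad u_1=u .
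\]
We call $\xi=(a,u_0,\dots,u_k)$ the \emph{datum} of order $k$. Within a chart, its
components are arbitrary holomorphic functions.

Denote the full slope by $\mathbf m$. A change of straight coordinates gives
\[
\hat{\mathbf m}\cdot(\partial_s\hat s+\mathbf m\,\partial_t\hat s)
=\partial_s\hat t+\mathbf m\,\partial_t\hat t .
\]
Since $\partial_t\hat s=O(t)$, the coefficient of $t^j$ yields, by induction,
\begin{equation}\label{eq:uj}
f'\ell^{\,j-1}\hat u_j=u_j+\bigl(\text{a differential polynomial in }
a,u_0,\dots,u_{j-1}\bigr).
\end{equation}
For $k=1$ the transformation law of $\xi$ is given by \eqref{eq:mu} and
Lemma~\ref{lem:straight}, and it involves no derivatives of $\xi$.

\begin{definition}\label{def:local}
Consider germs at points $p\in C$ of pairs $(\FF,Z)$ which are as above on a
punctured disc around $p$, with $Z$ meromorphic at $p$. A \emph{local index of
order $k\ge1$} is a function $I(\FF,Z,p)$ of such germs with two properties.
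First, it is unchanged when $Z$ is multiplied by a unit. Second, $C$ is covered
by charts in each of which
\[
I(\FF,Z,p)=\Res_p\Phi\bigl(x;\theta,\dots,\theta^{(r)};\xi,\dots,\xi^{(r)}\bigr)\,dx
\]
for all such germs, where $r$ is finite and $\Phi$ is holomorphic for all values
of its arguments with $\theta\ne0$. Its value on a reference $\psi$ is obtained by
taking $Z=\psi(e)$.
\end{definition}

By the transformation laws, $I$ then has such an expression locally in every
chart. Put $J_p(\xi)=I(\FF,a\partial_x+\partial_y,p)$. This number is independent
of the chart, because a change of chart multiplies the field by a unit. Setting
$\theta=1$ in $\Phi$, we have
\[
J_p(\xi)=\Res_p\Phi\bigl(x;\xi,\dots,\xi^{(r)}\bigr)\,dx .
\]
Here $\xi$ is any datum holomorphic on a punctured disc, with $a$ meromorphic at
$p$. If $\xi$ is holomorphic at $p$, then $J_p(\xi)=0$.

\subsection{The first variation}
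For a component $v$ of $\xi$, let
\[
\delta_v\Phi=\sum_l\Bigl(-\frac{d}{dx}\Bigr)^l\frac{\partial\Phi}{\partial v^{(l)}}
\]
be the Euler--Lagrange expression. Put
$\Omega(\xi,\dot\xi)=\sum_v(\delta_v\Phi)\,\dot v\,dx$. If $\xi_\lambda$ is a
holomorphic family on a punctured disc, integration by parts along a circle gives
\begin{equation}\label{eq:variation}
\frac{d}{d\lambda}J_p(\xi_\lambda)
=\Res_p\Omega(\xi_\lambda,\partial_\lambda\xi_\lambda).
\end{equation}

\begin{lemma}\label{lem:variation}
If $k=1$, the form $\Omega(\xi,\dot\xi)$ is independent of the chart and of the
choice of $\Phi$. For any $k$, the same holds for variations of $u_k$ alone.
\end{lemma}

\begin{proof}
In both cases $\dot\xi$ transforms linearly over the functions; in the second,
$\dot u_k$ is a section of $KN^{1-k}$ by \eqref{eq:uj}. Let $\xi$ and $\dot\xi$ be
holomorphic at $q$, and let $z$ be a coordinate on $C$ centered at $q$. Form the
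family $\xi_\lambda=\xi+\lambda\dot\xi/z$ in one chart. In every chart its value
at $\lambda=0$ is $\xi$ and its velocity there is $\dot\xi/z$. By
\eqref{eq:variation},
\[
\frac{d}{d\lambda}\Big|_{0}J_q(\xi_\lambda)
=\Res_q\frac{\Omega(\xi,\dot\xi)}{z}
=\frac{\Omega(\xi,\dot\xi)}{dz}(q).
\]
The left side depends only on $J$.
\end{proof}

For $k=1$, a \emph{global datum} is a collection of data in the charts of an
atlas, related by the transformation law and holomorphic outside a finite set.
By Lemma~\ref{lem:variation}, formula \eqref{eq:variation} and the residue
theorem, $\sum_pJ_p(\xi_\lambda)$ is constant in any holomorphic family of global
data whose singularities lie in a fixed finite set.

\subsection{A Liouville lemma}
The following is a maximum principle of the kind familiar for pseudoconcave
spaces.

\begin{lemma}\label{lem:liouville}
Let $L_1,\dots,L_d$ be line bundles on $C$. Let $Y\to C$ be obtained by gluing the
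spaces $\bigoplus_jL_j|_{U_i}$ by maps
\[
v_j\longmapsto v_j+Q_j(x;v_1,\dots,v_{j-1}),
\]
where the $Q_j$ are polynomials with holomorphic coefficients. Suppose that, for
some $j_0\ge0$, we have $\deg L_j=0$ and $Q_j=0$ for $j\le j_0$, and $\deg L_j>0$
for $j>j_0$. Then every holomorphic function $H$ on $Y$ is independent of the
$v_j$ with $j>j_0$.
\end{lemma}

\begin{proof}
Give $L_j$ a flat metric for $j\le j_0$, and a metric of positive curvature for
$j>j_0$. After shrinking, the cover is finite and the coefficients of the $Q_j$
are bounded. Fix $b>0$, and let $Y_b$ be the set where $\|v_j\|\le b$ for all
$j\le j_0$. Choose an integer $D\geq2$ greater than the degrees of all the $Q_j$.
Over $U_i$ put
\[
\rho_i=\max_{j>j_0}\|v_j\|^{1/D^j}.
\]
At a point of $Y_b$ with $\rho_i\le\tau$, where $\tau\ge1$, we have
$\|Q_j\|\le c\,\tau^{D^j-1}$ for a constant $c$. Hence $\rho_{i'}\le\tau+c$ in any
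other chart. So the differences $\rho_i-\rho_{i'}$ are bounded. A partition of
unity gives a proper continuous function $\rho\ge0$ on $Y_b$ with
$|\rho-\rho_i|\le c_1$ for all $i$.

There is $\epsilon\in(0,1)$ with the following property. Each $x_0\in C$ is the
center of a closed disc $\Delta$, contained in some $U_i$, on which every $L_j$
has a holomorphic section of norm $1$ at $x_0$; this norm is identically $1$ if
$j\le j_0$, and is at most $\epsilon^{D^j}$ on $\partial\Delta$ if $j>j_0$. To see
this for $j>j_0$, multiply a local frame by the exponential of a quadratic
polynomial, so as to remove the harmonic part of the $2$-jet of the logarithm of
its norm. That logarithm becomes $-c_2|x-x_0|^2+O(|x-x_0|^3)$ with $c_2>0$, and
the estimates are uniform by compactness.

Constant multiples of these sections give a holomorphic disc in $Y_b$ through any
point over $x_0$. On its boundary, $\rho_i$ is at most $\epsilon$ times its value
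at the center. By the maximum principle, $\mu(\tau):=\max_{\rho\le\tau}|H|$
satisfies $\mu(\tau)\le\mu(\epsilon\tau+2c_1)$. Iterating, we get
$\mu(\tau)\le\mu\bigl(1+2c_1/(1-\epsilon)\bigr)$ for all $\tau$. So $H$ is bounded
on $Y_b$, and Liouville's theorem applies to the variables $v_j$ with $j>j_0$.
Finally, $b$ was arbitrary.
\end{proof}

\section{Obstructed curves}\label{sec:obstructed}

Let $C$ be obstructed, so that $\deg E\ge0$. Fix a global complement $V_0$ and use
only charts adapted to it. If $C$ is $2$-linearizable, take for these the charts
of a linearizing atlas. In all cases $a$ is a section of $E^{-1}$, and $V_0$ is
given by $a=0$. For $a=0$ the cocycles \eqref{eq:ab} are the cocycles
$\alpha^0,\beta^0$ of Lemma~\ref{lem:classes}.

Let $I$ be a local index, and let $J$ be as in Section~\ref{sec:local}.
\emph{When $\deg E>0$, we restrict $J$ to data with $a=0$.}
Formula~\eqref{eq:variation} and Lemma~\ref{lem:variation} hold for this
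restriction, with the same proofs.

\subsection{Reduction to order one}
For large $r$, consider the variables $a^{(l)}$ with $l\le r$, and $u_j^{(l)}$ with
$j\le k$ and $j+l\le r$. We omit the $a^{(l)}$ if $\deg E>0$. These variables
transform among themselves, since the $(r+1)$-jet of a change of straight
coordinates at a point of $C$ involves only the $r$-jet of $a$. They are therefore
fiber coordinates on a bundle $Y\to C$.

List $a$ and $m$ first, then the derivatives of $a$, and then the remaining
$u_j^{(l)}$ in lexicographic order of $(j,l)$. By \eqref{eq:uj}, the transitions
have the triangular form of Lemma~\ref{lem:liouville}. The line bundle of
$a^{(l)}$ is $E^{-1}K^l$, and that of $u_j^{(l)}$ is $K^{l+1}N^{1-j}$. The
hypotheses of that lemma hold in two situations:
\begin{enumerate}
\item[(Y1)] $k=1$, $g\ge2$ and $\deg E>0$, with $j_0=0$;
\item[(Y2)] $k$ is arbitrary and $C\cdot C<0$, with $j_0=0$ if $\deg E>0$ and
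$j_0=2$ if $\deg E=0$.
\end{enumerate}
For (Y2), note that $\deg E\ge0$ and $C\cdot C<0$ force $g\ge2$.

\begin{lemma}\label{lem:order}
If $C\cdot C<0$, then $J$ has local expressions of order one.
\end{lemma}

\begin{proof}
Let $k\ge2$. By Lemma~\ref{lem:variation}, $\delta_{u_k}\Phi$ is a global section
of the pullback of $N^{k-1}$ to $Y$. It is thus a holomorphic function on
$Y\times_CN^{1-k}$, linear in the last variable. Since $\deg N^{1-k}>0$,
Lemma~\ref{lem:liouville} shows that it is independent of that variable, hence
zero. By \eqref{eq:variation}, $J$ does not depend on $u_k$. So we may set $u_k=0$
in each $\Phi$, which lowers the order by one. Repeat until $k=1$.
\end{proof}

To prove parts (a) and (b) of Theorem~B, we may therefore assume that $J$ has order
one, and write $\xi=(a,m,u)$.

\begin{lemma}\label{lem:H}
If $I$ satisfies \textup{(I3)}, then
\begin{enumerate}
\item[(H1)] $J_p(0,0,u)=\Res_pu\,dx$ whenever $u$ has at most a simple pole at $p$.
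\end{enumerate}
If $I$ satisfies \textup{(I2)} and $C\cdot C\neq0$, then
\begin{enumerate}
\item[(H2)] $\sum_pJ_p(0,0,u)=C\cdot C\neq0$ for every global datum $(0,0,u)$.
\end{enumerate}
Each of \textup{(H1)} and \textup{(H2)} passes to connected finite unramified
covers of $C$.
\end{lemma}

\begin{proof}
For (H1), apply (I3) to the foliation $dy=u(x)\,y\,dx$ and to $Z=\partial_y$.

For (H2), fix $p\in C$. By (F4) and Cartan's Theorem~B, a nowhere vanishing section
of $N^*$ over $C\setminus\{p\}$ is the differential of a function which is defined
near $C\setminus\{p\}$ and vanishes on it. The level sets of this function,
together with the inclusion of $V_0$, form an admissible pair. Since
$\deg V_0=C\cdot C$, property (I2) gives the equality in (H2) for its datum. Any
two global data $(0,0,u)$ are joined by a linear family, along which the sum is
constant.

An unramified cover of $C$ extends to a tubular neighborhood, and the charts and
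$J$ lift to it. Clearly (H1) persists. The equality in (H2) holds for a lifted
datum, both sides being multiplied by the degree of the cover. It then holds for
all data $(0,0,u)$, as before.
\end{proof}

It remains to show that neither (H1) nor (H2) can hold.

\subsection{Two families of data}
We deform an invariant datum until its only pole disappears.

\begin{proposition}\label{prop:families}
Both \textup{(H1)} and \textup{(H2)} fail in each of the following cases:
\begin{enumerate}
\item[(i)] there is $m_0\in H^0(E)$ such that $\langle\alpha^0m_0\rangle$ and
$\langle\beta^0m_0^2\rangle$ are not both zero;
\item[(ii)] $C$ is $2$-linearizable and $C\cdot C=2-2g\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i) put $(a_\lambda,m_\lambda)=(0,\lambda m_0)$. In case (ii) the bundle $E$
has a flat metric. Let $e$ be a local holomorphic section of norm one, which is
unique up to a constant of modulus one, and put
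$(a_\lambda,m_\lambda)=(\lambda e^{-1},\lambda e)$.

By \eqref{eq:mu}, the remaining component of a datum must satisfy
$\hat u\,d\hat x-u\,dx=c_\lambda$, where
\begin{align*}
c_\lambda&=d\log\ell+2\lambda\,\alpha^0m_0-2\lambda^2\beta^0m_0^2
&&\text{in case (i)},\\
c_\lambda&=(1+2\lambda^2+2\lambda^4)\,d\log\ell-\lambda^4\,d\log f'
&&\text{in case (ii)}.
\end{align*}
The second formula comes from \eqref{eq:ablinear}, and it does not involve $e$. In
both cases $R(\lambda):=\langle c_\lambda\rangle$ is a nonconstant polynomial with
$R(0)=C\cdot C$. In case (ii), indeed, \eqref{eq:degrees} gives
$R(\lambda)=(C\cdot C)(1+\lambda^2)^2$.

Fix $p\in C$. Treating each power of $\lambda$ as in Section~\ref{subsec:facts}, we
find a solution $u_\lambda$ which is polynomial in $\lambda$ and holomorphic off
$p$. In a chart centered at $p$ it has the form
$u_\lambda=R(\lambda)/x+v_\lambda$, with $v_\lambda$ holomorphic. In this chart
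define an entire function of two variables by
\[
G(\lambda,z)=J_p\bigl(a_\lambda,\;m_\lambda,\;z/x+v_\lambda\bigr),
\]
where in case (ii) we take the mean over the circle of choices of $e$. For $z=0$
the datum is holomorphic at $p$. Hence $G=zG_1$ with $G_1$ entire.

Let $\xi_\lambda=(a_\lambda,m_\lambda,u_\lambda)$. By \eqref{eq:variation}, the
derivative of $G(\lambda,R(\lambda))$ is the residue at $p$ of
$\Omega(\xi_\lambda,\partial_\lambda\xi_\lambda)$, or of its mean over $e$. By
Lemma~\ref{lem:variation} this is a single-valued holomorphic form on
$C\setminus\{p\}$, so its residue is zero. Thus
$R(\lambda)\,G_1(\lambda,R(\lambda))$ is constant. The constant is zero, since $R$
has a root. As $R\not\equiv0$, we conclude that $G_1(\lambda,R(\lambda))\equiv0$,
and in particular
\[
G_1(0,\,C\cdot C)=0 .
\]
But (H1) gives $G(0,z)=z$, while (H2) gives $G(0,C\cdot C)=C\cdot C\ne0$. Either
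one implies $G_1(0,C\cdot C)=1$.
\end{proof}

\subsection{Curves of genus at least two}
The bundle $E$ may have no sections although $[\beta^0]\ne0$. The next argument
needs none.

\begin{proposition}\label{prop:genus}
If $g\ge2$, $\deg E>0$, and \textup{(H1)} or \textup{(H2)} holds, then
$[\alpha^0]=0$ and $[\beta^0]=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:variation}, $\delta_u\Phi$ is a holomorphic function on the bundle
$Y$ of (Y1). By Lemma~\ref{lem:liouville} it is a function on $C$, hence a constant
$\kappa$. Then \eqref{eq:variation} gives, in each chart,
\[
J_p(0,m,u)=\kappa\Res_pu\,dx+J_p(0,m,0).
\]
The residues of a global datum $(0,0,u)$ add up to $C\cdot C$, by
\eqref{eq:degrees}. So either hypothesis implies $\kappa=1$.

We may therefore take $\Phi=u+\Psi_i$ in the $i$-th chart, where $\Psi_i$ involves
only $m$ and its derivatives. The expression $T_i(m):=\delta_m\Psi_i$ is a
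holomorphic differential operator, possibly nonlinear, from $E$ to $KE^{-1}$. We
have $\Omega=\dot u_i\,dx_i+T_i(m)\,\dot m$, the subscript now denoting the chart.
By \eqref{eq:mu},
\[
\dot u_i\,dx_i-\dot u_j\,dx_j=(2\alpha^0_{ij}-4\beta^0_{ij}m)\,\dot m .
\]
Since $\Omega$ is independent of the chart,
\[
T_i(m)-T_j(m)=4\beta^0_{ij}\,m-2\alpha^0_{ij}.
\]
Setting $m=0$ shows that $\alpha^0$ is a coboundary.

The linearizations $D_i$ of the $T_i$ at $m=0$ are linear differential operators
with $D_i-D_j=4\beta^0_{ij}$. Suppose that their maximal order is $l\ge1$. Then
their symbols of order $l$ glue to a nonzero section of $K^{1-l}E^{-2}$. This is
impossible, as that bundle has negative degree. So the $D_i$ have order zero, and
$\beta^0$ is a coboundary.
\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}[Proof of \textup{(a)} and \textup{(b)}]
By Lemmas~\ref{lem:order} and~\ref{lem:H}, it suffices to derive a contradiction
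from (H1) or (H2). If $C$ is $2$-linearizable,
Proposition~\ref{prop:families}(ii) does so. Otherwise $[\alpha^0]$ and
$[\beta^0]$ are not both zero, by Lemma~\ref{lem:classes}.

If $[\alpha^0]\ne0$, Serre duality gives $m_0\in H^0(E)$ with
$\langle\alpha^0m_0\rangle\neq0$, and Proposition~\ref{prop:families}(i) applies. So
assume $[\beta^0]\neq0$, and choose $q\in H^0(E^2)$ with
$\langle\beta^0q\rangle\ne0$. By Proposition~\ref{prop:genus}, either $\deg E=0$,
or $\deg E>0$ and $g\le1$.

In both cases $q$ becomes a sum of squares of sections of $E$ on a connected finite
unramified cover. If $\deg E=0$, then $q$ has no zeros, and it has a square root on
a cover of degree at most two. If $\deg E>0$ and $g\le1$, we apply (F3), after
passing to a cover of degree three when $g=1$.

The cover multiplies $\langle\beta^0q\rangle$ by its degree. So one of these squares
$m_0^2$ satisfies $\langle\beta^0m_0^2\rangle\neq0$. Since (H1) and (H2) pass to the
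cover, Proposition~\ref{prop:families}(i) gives a contradiction there.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Since $C\cdot C\ge3>2-2g$, the curve is not $2$-linearizable. Also
$\deg E\ge2g+1$. By Serre duality and (F3), there is $m_0$ as in
Proposition~\ref{prop:families}(i). The roots of the polynomial $R$ in that proof
are nonzero, because $R(0)=C\cdot C$. One of them gives a global datum $(0,m,u)$
without singularities, with $m\not\equiv0$.

Choose $p$ with $m(p)\ne0$. In a chart around $p$, the datum is realized by the
foliation $\FF_1$ given by $dy=(m+uy)\,dx$. It is also realized by a foliation
$\FF_0$ near $C\setminus\{p\}$. Indeed, the fields $\partial_x+(m+uy)\partial_y$
define a line subbundle of the restriction of $TM$ to the first infinitesimal
neighborhood of $C$. Over $C\setminus\{p\}$ this subbundle has a generator, and by
(F4) the generator extends to a vector field on a neighborhood.

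Along a small annulus around $p$ in $C$, both foliations are transversal to $C$. So
they have first integrals $x_0,x_1$ which equal $x$ on $C$. Their slopes agree
modulo $y^2$, whence $x_0-x_1=O(y^3)$. Write $C$ as the union of a disc and the
complement of a smaller closed disc, meeting in this annulus. Glue thin
neighborhoods of the two pieces by identifying the coordinates $(x_1,y)$ with
$(x_0,y)$.

The gluing map is the identity modulo $y^3$. Hence the resulting surface $M'$
contains $C$ with the same second infinitesimal neighborhood. On $M'$ the two
foliations glue to a nonsingular foliation, transversal to $V_0$ at every point of
$C$. All points are regular for this pair, but $\deg V_0=C\cdot C\neq0$. So (I1) and
(I2) are incompatible on $M'$.
\end{proof}

\end{document}
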